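\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[top=2cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{Products of Two Class Transpositions Have Exactly 23 Finite Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all finite orders of products of two class transpositions. They are the divisors of 840 other than 5, 7, 14, 21, 35, 56, 70, 105 and 210. This answers a question of Kohl and a question of Iskra, who recently showed that every such order divides 840. The orders 28, 140 and 280 appear to be new. If the residues defining the transpositions are not required to be reduced, then exactly two further orders occur, namely 14 and 56.
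\end{abstract}

\maketitle

\section{Introduction}

Given disjoint residue classes $r_1(m_1)$ and $r_2(m_2)$ with $0\le r_i<m_i$, the class transposition $\tau_{r_1(m_1),r_2(m_2)}$ exchanges $r_1+m_1u$ with $r_2+m_2u$ for every $u\in\Z$ and moves no other integer. These involutions are due to S.~Kohl \cite{K}, who proved that they generate a simple group $\operatorname{CT}(\Z)$.

In 2013, Kohl asked on MathOverflow which orders a product of two class transpositions can have \cite{KohlMO}. Whether there are only finitely many became Question~18.48 of the Kourovka Notebook \cite{Kour}. To our knowledge, the computations of Kohl and M.~Cuntz produced the finite orders
\[
1,\,2,\,3,\,4,\,6,\,8,\,10,\,12,\,15,\,20,\,24,\,30,\,40,\,42,\,60,\,84,\,120,\,168,\,420;
\]
see \cite{KohlMO} and the historical account in \cite{I}.

V.~G.~Bardakov and A.~L.~Iskra \cite{B} attached a graph to a pair of class transpositions. They used it to show that, when each transposition exchanges two classes of equal modulus, the possible orders are exactly $1,2,3,4,6,12$. Further special families were treated in \cite{BI}. In October 2026, Iskra \cite{I} settled Question~18.48 by proving that every finite order divides $840$, and he gave a product of order $840$. His Question~7.3 asks which divisors of $840$ occur. The results above leave twelve divisors undecided.

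Here we decide all of them. We prove that the set of finite orders of products of two class transpositions is
\[
\begin{aligned}
\Omega=\{&1,2,3,4,6,8,10,12,15,20,24,28,30,\\
&40,42,60,84,120,140,168,280,420,840\}.
\end{aligned}
\]
Thus nine of the twelve divisors are impossible, while the other three occur:
\begin{gather*}
\ord\bigl(\tau_{14(20),26(80)}\,\tau_{0(3),10(72)}\bigr)=28,\qquad
\ord\bigl(\tau_{14(42),4(12)}\,\tau_{0(35),24(40)}\bigr)=140,\\
\ord\bigl(\tau_{33(44),15(20)}\,\tau_{25(30),0(165)}\bigr)=280.
\end{gather*}
We also show that, without the inequalities $0\le r_i<m_i$, the set of finite orders becomes $\Omega\cup\{14,56\}$.

From \cite{B} we take the graph, and from \cite{I} the idea of encoding its paths by words. Lemmas~\ref{lem:periodic}, \ref{lem:two-types} and~\ref{lem:digon} are versions of Lemmas~5.1, 6.1 and~5.3 of \cite{I}, and Corollary~\ref{cor:840} is the bound proved there. We include short proofs, since we need these facts for arbitrary residues. To go further, one has to decide when a path \emph{cannot be extended}. We translate this into a covering problem for arithmetic progressions, and we control the indices of the progressions by $p$-adic inequalities. The orders $14$ and $56$ need one more ingredient. The commutator of the two affine maps underlying the transpositions is a translation. For these two orders, divisibility forces the translation to be longer than the inequalities $0\le r_i<m_i$ permit.

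The sections are arranged as follows. Section~\ref{sec:graph} recalls the graph and collects facts about progressions. Section~\ref{sec:words} assigns weights to words and studies the minimal words that do not occur. Section~\ref{sec:long} shows that long components arise in only three configurations. Section~\ref{sec:seven} treats orders divisible by $7$, and Section~\ref{sec:five} excludes the order $5$. Section~\ref{sec:main} contains the main theorem and the examples, all of which can be checked by hand.

\section{The graph and arithmetic progressions}
\label{sec:graph}

\subsection{The graph}

For integers $r$ and $m\ge1$, the symbol $r(m)$ stands for the set $r+m\Z$ together with the parametrization $u\mapsto r+mu$. The definition of $\tau_{r_1(m_1),r_2(m_2)}$ makes sense for arbitrary integers $r_1,r_2$, provided that the classes are disjoint. We call the resulting involution a \emph{generalized class transposition}. Throughout the paper,
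\[
a=\tau_{A,B},\qquad b=\tau_{C,D},\qquad X=r_X(m_X)\quad(X=A,B,C,D)
\]
are generalized class transpositions. We say so explicitly whenever they are assumed to be class transpositions.

Write $X(u)=r_X+m_Xu$, and put $A'=B$, $B'=A$, $C'=D$, $D'=C$. Let $\varphi_X$ be the affine map of $\Q$ with $\varphi_X(X(u))=X'(u)$ for all $u$. Set
\[
f=\varphi_A,\qquad g=\varphi_C,\qquad \lambda=m_B/m_A .
\]

The graph $G$ has vertex set $A\cup B\cup C\cup D$ and edges of two colours. The \emph{$a$-edge} $a[u]$ joins $A(u)$ to $B(u)$, and the \emph{$b$-edge} $b[v]$ joins $C(v)$ to $D(v)$. We call $u$ and $v$ the \emph{parameters} of these edges. This is the graph of \cite{B} with its edges of the first type contracted. Each vertex lies on at most one edge of each colour, so a finite component is either a path or a closed polygon with an even number of edges. The following lemma holds for any two involutions.

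\begin{lemma}[\cite{B}]
\label{lem:cycles}
A path component with $n$ edges is a single cycle of $ab$, of length $n+1$. A closed component with $2n$ edges splits into two cycles of $ab$ of length $n$. An infinite component consists of infinite cycles.
\end{lemma}

A closed component with two edges is called a \emph{digon}. By \emph{relabelling} we mean exchanging $A$ with $B$, or $C$ with $D$, or $a$ with $b$. This does not affect the lengths of the cycles of $ab$.

\subsection{Progressions}

A \emph{progression} is a set $P=x+d_P\Z$ with $x,d_P\in\Q$ and $d_P>0$. We write $\nu_\ell$ for the valuation at a prime $\ell$, and define divisibility, $\gcd$ and $\lcm$ of positive rationals by means of valuations. Two progressions $x+d_P\Z$ and $y+d_Q\Z$ are disjoint exactly when
\[
\nu_\ell(x-y)<\min\{\nu_\ell(d_P),\nu_\ell(d_Q)\}
\]
for some prime $\ell$. We then say that $\ell$ \emph{separates} them. Separation is preserved by affine bijections and by passing to subprogressions. By the Chinese remainder theorem, finitely many progressions that meet pairwise have a common point. Their intersection is a progression whose difference is the $\lcm$ of their differences. The \emph{index} of a subprogression $Q\subseteq P$ is $d_Q/d_P$.

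\begin{lemma}
\label{lem:separation}
Let $\ell$ separate $P$ and $Q$. Then $\nu_\ell(x-y)$ is the same for all $x\in P$ and $y\in Q$. If a progression $R$ meets both $P$ and $Q$, then $\nu_\ell(d_R)<\min\{\nu_\ell(d_P),\nu_\ell(d_Q)\}$.
\end{lemma}

\begin{proof}
Adding a multiple of $d_P$ or $d_Q$ to $x-y$ does not change its valuation. If $x,y\in R$, then $\nu_\ell(d_R)\le\nu_\ell(x-y)$.
\end{proof}

\begin{lemma}
\label{lem:cover}
Let $P_0,P_1,P_2$ be proper subprogressions of a progression $P$.
\begin{enumerate}
\item If $P=P_1\cup P_2$, then $P_1$ and $P_2$ are disjoint and have index $2$.
\item Suppose that $P=P_0\cup P_1\cup P_2$, that $P_1\cap P_2=\varnothing$, and that $P_0$ meets both $P_1$ and $P_2$. Then $P_1$ and $P_2$ have index $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_i\le1/2$ be the density of $P_i$ in $P$. The first claim is immediate. In the second, $P_0\cap P_i$ has density at least $s_0s_i$ for $i=1,2$. Hence $1\le s_0+(1-s_0)(s_1+s_2)$, and so $s_1+s_2\ge1$.
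\end{proof}

Fix a prime $p$ separating $A$ and $B$, and a prime $q$ separating $C$ and $D$. For $X\in\{A,B\}$ and $Y\in\{C,D\}$, put
\[
U_{XY}=\{u\in\Z\mid X(u)\in Y\},\qquad V_{XY}=\{v\in\Z\mid Y(v)\in X\}.
\]
If $X\cap Y\ne\varnothing$, these are residue classes with moduli $m_Y/\gcd(m_X,m_Y)$ and $m_X/\gcd(m_X,m_Y)$, respectively. We refer to the sets $X\cap Y$ as the \emph{four intersections}. Lemma~\ref{lem:separation} gives the following.

\begin{lemma}
\label{lem:pq}
If $Y\in\{C,D\}$ meets both $A$ and $B$, then, for $X=A,B$, we have $\nu_p(m_Y)<\nu_p(m_X)$, and $p$ divides the modulus of $V_{XY}$. If $X\in\{A,B\}$ meets both $C$ and $D$, then, for $Y=C,D$, we have $\nu_q(m_X)<\nu_q(m_Y)$, and $q$ divides the modulus of $U_{XY}$. In particular, $p\ne q$ whenever at least three of the four intersections are nonempty.
\end{lemma}

\section{Words, weights and gaps}
\label{sec:words}

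A \emph{word} is a finite or two-sided infinite sequence $(X_k)$ whose letters are taken alternately from $\{A,B\}$ and $\{C,D\}$. A \emph{walk} is a sequence of edges of $G$ of alternating colours, each starting where the previous one ends. A walk with vertices $x_{i-1},\dots,x_j$ \emph{spells} $X_i\cdots X_j$ if
\[
x_{k-1}\in X_k,\qquad x_k=\varphi_{X_k}(x_{k-1})\qquad(i\le k\le j).
\]
The reversed walk then spells $X_j'\cdots X_i'$. Once a word is fixed, we identify its factor $X_i\cdots X_j$ with the interval $[i,j]$.

Let $F_1$ be the identity map of $\Q$, and define the other maps $F_k$ by $F_{k+1}=\varphi_{X_k}\circ F_k$. Put
\[
K_k=F_k^{-1}(X_k),\qquad K[i,j]=K_i\cap\dots\cap K_j .
\]
The rule $x_{k-1}=F_k(x)$ identifies the points $x\in K[i,j]$ with the walks spelling $[i,j]$. We call the interval \emph{empty} if there are no such walks. We call it \emph{complete} if some such walk can be extended in neither direction, and so traverses a path component. A complete interval with $n$ letters yields a cycle of $ab$ of length $n+1$.

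The \emph{weights} of the word are positive rationals $\omega_k$ inversely proportional to the differences of the progressions $K_k$. They are determined up to a common factor by
\begin{equation}
\label{eq:weights}
\frac{\omega_{k+1}}{\omega_k}=\frac{m_{X_k'}}{m_{X_{k+1}}}.
\end{equation}
If $I\subseteq J$ are intervals and $J$ is nonempty, then
\begin{equation}
\label{eq:index}
\text{the index of $KJ$ in $KI$ equals}\quad
\frac{\gcd(\omega_k\mid k\in I)}{\gcd(\omega_k\mid k\in J)}.
\end{equation}
In particular, as a walk runs over $K[i,j]$, the parameter of its edge numbered $k$ runs over a residue class of modulus $\omega_k/\gcd(\omega_i,\dots,\omega_j)$. When a prime $\ell$ is understood, we write $h_k=\nu_\ell(\omega_k)$.

A \emph{gap} is an empty interval all of whose proper subintervals are nonempty. Every empty interval contains a gap.

\begin{lemma}
\label{lem:gap}
For every gap $[i,j]$ there is a prime $\ell$ at which
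\[
h_k>\max\{h_i,h_j\}\qquad\text{for all } i<k<j .
\]
\end{lemma}

\begin{proof}
Any two of $K_i,\dots,K_j$ meet, except possibly $K_i$ and $K_j$. Since the whole family has no common point, some prime $\ell$ separates $K_i$ and $K_j$. Apply Lemma~\ref{lem:separation} with $R=K_k$.
\end{proof}

We call such an $\ell$ a \emph{prime of the gap}. It divides the indices of both $K[i,j-1]$ and $K[i+1,j]$ in $K[i+1,j-1]$.

\begin{lemma}
\label{lem:periodic}
Let a two-sided infinite word have period $s$. Then every gap has at most $s+1$ letters. If there is no gap and $\ord(ab)<\infty$, then every walk spelling $s$ consecutive letters is closed.
\end{lemma}

\begin{proof}
By \eqref{eq:weights}, the difference $h_{k+s}-h_k$ does not depend on $k$. A gap $[i,j]$ with $j-i>s$ would give both $h_{i+s}>h_i$ and $h_j<h_{j-s}$, which is impossible.

Suppose that there is no gap and that the increasing affine map $H=F_{s+1}$ is not the identity. For every $N$, the infinite set $K[1,Ns]$ contains a point $x$ with $H(x)\ne x$. Then $x,H(x),\dots,H^N(x)$ are distinct vertices of one component, so $\ord(ab)=\infty$ by Lemma~\ref{lem:cycles}. Thus finite order forces $H$ to be the identity. The composition of the maps $\varphi_{X_k}$ along any other $s$ consecutive letters is conjugate to $H$.
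\end{proof}

\section{Long components}
\label{sec:long}

In Sections~\ref{sec:long}--\ref{sec:five} we assume that $\ord(ab)<\infty$.

A vertex in one of the four intersections $X\cap Y$ has \emph{type} $XY$. These are the vertices of valency $2$. An edge is \emph{inner} if both its ends have valency $2$. The \emph{type} of an inner edge records its colour and the types of its ends:
\[
\begin{array}{llll}
a_C\colon AC\text{--}BC,&a_D\colon AD\text{--}BD,&a_+\colon AC\text{--}BD,&a_-\colon AD\text{--}BC,\\
b_A\colon AC\text{--}AD,&b_B\colon BC\text{--}BD,&b_+\colon AC\text{--}BD,&b_-\colon AD\text{--}BC.
\end{array}
\]
The types with a sign are \emph{diagonal}, and the others are \emph{straight}.

\begin{lemma}
\label{lem:two-types}
At most two types of each colour occur.
\end{lemma}

\begin{proof}
The types of $a$-edges that occur correspond to the nonempty sets $U_{AY}\cap U_{BZ}$, where $Y,Z\in\{C,D\}$. If there are three of them, then some $U_{AY}$ meets both $U_{BC}$ and $U_{BD}$, and some $U_{BZ}$ meets both $U_{AC}$ and $U_{AD}$. The prime $q$ separates each of these two pairs. By Lemma~\ref{lem:separation}, the moduli of $U_{AY}$ and $U_{BZ}$ each have smaller $q$-adic valuation than the other, which is absurd. The case of $b$-edges is symmetric.
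\end{proof}

\begin{lemma}
\label{lem:digon}
If both $a_+$ and $b_+$ occur, then every edge of either type lies in a digon. The same holds for $a_-$ and $b_-$.
\end{lemma}

\begin{proof}
Consider the word $\cdots ADAD\cdots$ of period $2$. The edges of types $a_+$ and $b_+$ are the middle edges of the walks spelling $DAD$ and $ADA$. Hence no interval of three letters is empty, and there is no gap by Lemma~\ref{lem:periodic}. The second part of that lemma gives the claim. For the other sign, exchange $C$ and $D$.
\end{proof}

\begin{proposition}
\label{prop:configurations}
Suppose that a component other than a digon contains a walk with six edges. Then, after relabelling, the set of types that occur is one of the following:
\[
\mathrm{(I)}\ \{a_C,a_D,b_A,b_B\},\qquad
\mathrm{(II)}\ \{a_C,a_D,b_+,b_-\},\qquad
\mathrm{(III)}\ \{a_C,a_D,b_B,b_-\}.
\]
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_6$ be the walk. The edges $e_2,\dots,e_5$ are inner. By Lemma~\ref{lem:digon}, they do not include diagonal edges of both colours with the same sign. Consecutive diagonal edges have the same sign. So do $e_2$ and $e_5$, if they are diagonal and $e_3,e_4$ are straight. Hence the diagonal edges among $e_2,\dots,e_5$ all have one colour.

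After relabelling and reversing the walk if necessary, $e_2$ and $e_4$ are straight $a$-edges. They are linked by the $b$-edge $e_3$, so their types are $a_C$ and $a_D$. The ends of $e_4$ have types $AY$ and $BY$ for some $Y$, so $e_3$ and $e_5$ have different types. By Lemma~\ref{lem:two-types}, no further type occurs. If exactly one of $e_3,e_5$ is straight, we can make their types $b_B$ and $b_-$ by exchanging $A$ with $B$ and $C$ with $D$ as needed.
\end{proof}

To each configuration we attach a word $W=(X_k)$. In (I) and (II) it is infinite, with period $4$. The weights are computed from \eqref{eq:weights}.
\begin{enumerate}
\item[(I)] Here $X_0X_1X_2X_3=ACBD$. For all $k$ we have $X_{k+2}=X_k'$ and $\omega_k=m_{X_{k+1}}$.
\item[(II)] Here $X_0X_1X_2X_3=ACAD$ and $(\omega_0,\dots,\omega_3)=(m_C,m_B,\lambda m_D,\lambda m_B)$. We have $\omega_{k+4}=\lambda^2\omega_k$ for all $k$, and $\omega_{k+2}=\lambda\omega_k$ for odd $k$.
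\item[(III)] Here $W=X_1\cdots X_7=DACADBC$, and
\[
(\omega_1,\dots,\omega_7)=(m_A,\ m_C,\ m_B,\ \lambda m_D,\ \lambda m_B,\ \lambda m_C,\ m_B).
\]
We put $K_0=K_8=\varnothing$. For $i=1,2$, the walks spelling $[i,3]$ are the reverses of those spelling $[5,8-i]$.
\end{enumerate}

\begin{lemma}
\label{lem:extension}
In each configuration, all intervals of $W$ with three letters are nonempty. Every walk with at least two edges, read in a suitable direction, spells an interval of $W$. For $i<j$, the interval $[i,j]$ is complete if and only if
\[
K[i,j]\not\subseteq K_{i-1}\cup K_{j+1},
\]
except in configuration \textup{(III)} when $j=3$ or $i=5$. In that configuration, a walk spelling $[i,3]$ can be extended on the left only to $[i-1,3]$. On the right there are two mutually exclusive possibilities, namely $[i,4]$ and the reverse of $[4,8-i]$.
\end{lemma}

\begin{proof}
The middle edges of the three-letter intervals have precisely the four types of the configuration, which gives the first claim. Each of the four vertex types appears between two consecutive letters of $W$, so the second claim holds for walks with two edges.

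Extending a walk makes its last edge inner, and the type of that edge determines the new letter. In (I) and (II), each vertex type is an end of exactly one edge type of each colour, so the only possible extension is the one prescribed by $W$. The same is true in (III), with two exceptions. No inner $b$-edge has an end of type $AC$, which accounts for the two ends of $W$. Also, $BC$ is an end of both $b_-$ and $b_B$, which accounts for the two extensions of $[i,3]$. In all cases an extension again spells an interval of $W$ or its reverse.
\end{proof}

\begin{corollary}[cf.\ {\cite[Theorem~7.1]{I}}]
\label{cor:840}
Closed components have at most four edges, and path components have at most seven. Consequently, $\ord(ab)$ divides $840$.
\end{corollary}

\begin{proof}
Any other component contains a walk with eight edges, so we are in configuration (I) or (II). By Lemma~\ref{lem:periodic}, a gap has at most five letters. Eight consecutive letters therefore contain a translate of every gap, so there is no gap. By the same lemma, the component is closed and has at most four edges, a contradiction. Now apply Lemma~\ref{lem:cycles}.
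\end{proof}

\section{Orders divisible by seven}
\label{sec:seven}

In this section $7\mid\ord(ab)$. By Corollary~\ref{cor:840}, some path component has six edges. We may therefore assume that one of the configurations (I)--(III) holds. In particular, all four intersections are nonempty.

It follows that all $r_X$ leave the same remainder $r$ on division by $d=\gcd(m_A,m_B,m_C,m_D)$. The substitution $x\mapsto(x-r)/d$ divides the moduli by $d$ and preserves the graph. It also preserves the inequalities $0\le r_X<m_X$ when they hold. So we assume that
\begin{equation}
\label{eq:coprime}
\gcd(m_A,m_B,m_C,m_D)=1 .
\end{equation}

The next lemma is the only place where reduced residues are used. Put
\[
\rho_X=\frac{r_X}{m_X},\qquad y_X=1-\frac1{m_X},\qquad
\kappa=(\rho_A-\rho_B)(y_D-y_C)+(\rho_D-\rho_C)(y_B-y_A).
\]
Relabelling changes $\kappa$ at most by a sign.

\begin{lemma}
\label{lem:commutator}
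If one of $X,Y$ lies in $\{A,B\}$ and the other in $\{C,D\}$, then $\varphi_X^{-1}\varphi_Y^{-1}\varphi_X\varphi_Y$ is the translation by $\pm m_Xm_Y\kappa$. If $a$ and $b$ are class transpositions, then
\[
|\kappa|<\max\{y_A,y_B\}-\min\{y_A,y_B\}\min\{y_C,y_D\}.
\]
\end{lemma}

\begin{proof}
We have
\[
f(x)=\frac{m_B}{m_A}x+m_B(\rho_B-\rho_A),\qquad g(x)=\frac{m_D}{m_C}x+m_D(\rho_D-\rho_C).
\]
Hence $f(g(x))-g(f(x))=m_Bm_D\kappa$. Dividing by the slope of $gf$ gives $f^{-1}g^{-1}fg(x)=x+m_Am_C\kappa$. The other commutators are obtained by relabelling.

For the inequality, we may assume that $y_A\le y_B$ and $y_C\le y_D$. Since $0\le\rho_X\le y_X$,
\begin{align*}
\kappa&\le y_A(y_D-y_C)+y_D(y_B-y_A)=y_By_D-y_Ay_C,\\
-\kappa&\le y_B(y_D-y_C)+y_C(y_B-y_A)=y_By_D-y_Ay_C .
\end{align*}
Finally, $y_B>0$ and $y_D<1$.
\end{proof}

\begin{proposition}
\label{prop:periodic-case}
In configurations \textup{(I)} and \textup{(II)}, the order of $ab$ is $14$, $42$, or a multiple of $28$ other than $56$. If $a$ and $b$ are class transpositions, it is not $14$.
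\end{proposition}

\begin{proof}
Shift the numbering of $W$ so that the path with six edges spells $[1,6]$. This walk is not closed, so there is a gap by Lemma~\ref{lem:periodic}. Every gap has four or five letters, and none of its translates by multiples of $4$ lies in $[1,6]$. Up to such translations, the only candidates are therefore $[0,3]$, $[-1,3]$ and $[0,4]$. The first is contained in each of the others. So there is either a single gap up to translation, or there are two adjacent gaps with five letters each. We renumber $W$ separately in each case below.

\smallskip
\emph{Case 1: the gaps are $[0,4]$ and $[1,5]$.} The interval $[1,4]$ is complete, so there is a cycle of length $5$. We have $h_4<h_1$ at a prime of the first gap and $h_1<h_4$ at a prime of the second. These primes are therefore distinct, and one of the gaps, say $[i,i+4]$, has an odd prime. This prime divides the indices of $K[i,i+3]$ and $K[i+1,i+4]$ in $K[i+1,i+3]$. By Lemma~\ref{lem:cover}(1), the interval $[i+1,i+3]$ is complete, which gives a cycle of length $4$. Hence $140\mid\ord(ab)$.

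\smallskip
\emph{Case 2: the only gap is $[0,4]$.} The interval $[1,7]$ is complete, so there is a cycle of length $8$. One of $[1,6]$ and $[2,7]$ is also complete. Reading $W$ backwards if necessary, assume that it is $[2,7]$. Then $K[2,3]\not\subseteq K_1$. Also $K[2,3]\not\subseteq K_4$, because $[0,3]$ is nonempty and $[0,4]$ is empty. Thus $K[1,3]$ and $K[2,4]$ are proper subprogressions of $K[2,3]$, and they meet. By Lemma~\ref{lem:cover}(1), the interval $[2,3]$ is complete, which gives a cycle of length $3$. Hence $168\mid\ord(ab)$.

\smallskip
\emph{Case 3: configuration \textup{(II)}, with a single gap of four letters.} Every interval with seven letters is empty, so $8\nmid\ord(ab)$. Return to the original numbering of $W$. The relations between the weights keep their form under even shifts of the index, and under $k\mapsto-k$ with $\lambda$ replaced by $\lambda^{-1}$. So we may assume that the gap is $[1,4]$.

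At a prime $\ell$ of the gap, $\varepsilon=\nu_\ell(\lambda)=h_3-h_1$ is positive. Hence
\[
h_0=h_4-2\varepsilon<\min\{h_2,h_3\}-2\varepsilon<\min\{h_1,h_2,h_3\}.
\]
By \eqref{eq:index}, $K[1,3]\not\subseteq K_0$. Since $K[1,3]$ misses $K_4$, the interval $[1,3]$ is complete. Thus $28\mid\ord(ab)$.

\smallskip
\emph{Case 4: configuration \textup{(I)}, with a single gap of four letters.} We may assume that the gap is $[0,3]$. Every nonempty interval has a translate inside $[1,6]$. By \eqref{eq:index} and \eqref{eq:coprime}, all subintervals of $[1,6]$ with at least four letters have the same set $K$. So no path component has four, five or seven edges, and $\ord(ab)\mid84$.

One of $p,q$ is odd. As (I) is symmetric in $a$ and $b$, suppose that it is $q$. By Lemma~\ref{lem:pq}, each $U_{XY}$ lies in a single class modulo $q$. Since $U_{AY}$ meets $U_{BY}$ for $Y=C,D$, the four sets lie in two such classes. Some $a$-edge is therefore a component by itself, and $14\mid\ord(ab)$.

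It remains to show that $[1,2]$ is complete when $a$ and $b$ are class transpositions, since then $3\mid\ord(ab)$. Suppose that it is not. The disjoint progressions $K[0,2]$ and $K[1,3]$ then cover $K[1,2]$, so both have index $2$. By \eqref{eq:index} and \eqref{eq:coprime},
\[
\gcd(\omega_0,\omega_1,\omega_2)=\gcd(\omega_1,\omega_2,\omega_3)=1,\qquad \gcd(\omega_1,\omega_2)=2 .
\]
Thus $\omega_0$ and $\omega_3$ are odd. One of them belongs to $\{m_A,m_B\}$ and the other to $\{m_C,m_D\}$. As $p$ divides $m_A,m_B$ and $q$ divides $m_C,m_D$, the distinct primes $p$ and $q$ are both odd. Lemma~\ref{lem:commutator} now gives
\[
|\kappa|<1-\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac1q\Bigr)\le1-\frac23\cdot\frac45=\frac7{15}.
\]

On the other hand, let $x_0,\dots,x_6$ be a path spelling $[1,6]$. The distinct vertices $x_1$ and $x_5$ both lie in $X_2\cap X_3$, a class of modulus $\lcm(\omega_1,\omega_2)=\omega_1\omega_2/2$. Moreover,
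\[
x_5=\varphi_{X_3}^{-1}\varphi_{X_2}^{-1}\varphi_{X_3}\varphi_{X_2}(x_1)=x_1\pm\omega_1\omega_2\kappa .
\]
Hence $|\kappa|\ge1/2$, a contradiction.
\end{proof}

We turn to configuration (III). At a given prime, let $\alpha,\beta,\gamma,\delta$ be the valuations of $m_A,m_B,m_C,m_D$, and let $\varepsilon=\beta-\alpha$. Then
\begin{equation}
\label{eq:heights}
(h_1,\dots,h_7)=(\alpha,\ \gamma,\ \beta,\ \delta+\varepsilon,\ \beta+\varepsilon,\ \gamma+\varepsilon,\ \beta).
\end{equation}
At $p$ we have $\gamma,\delta<\min\{\alpha,\beta\}$ by Lemma~\ref{lem:pq}. Since $b_-$ and $b_B$ occur, the progression $g(B)$ meets both $A$ and $B$. Its difference is $m_Bm_D/m_C$, so Lemma~\ref{lem:separation} gives $\beta+\delta-\gamma<\min\{\alpha,\beta\}$ at $p$. Together, these inequalities say that
\begin{equation}
\label{eq:at-p}
h_4<h_2<\min\{h_1,h_3\}\quad\text{and}\quad h_4<h_6<\min\{h_5,h_7\}\quad\text{at }p .
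\end{equation}
In particular, for $i=1,2$, each of the two right extensions of $[i,3]$ is either empty or has index divisible by $p$.

\begin{lemma}
\label{lem:III}
In configuration \textup{(III)}, the order of $ab$ is a multiple of $28$. If it is a multiple of $8$, then $W$ has no gap.
\end{lemma}

\begin{proof}
If there is no gap, then $[1,7]$ is complete and $56\mid\ord(ab)$. Suppose that there is a gap. Then no path has seven edges, so $8\nmid\ord(ab)$, and we must find a complete interval with three letters.

One of $[1,6]$ and $[2,7]$ is nonempty, so a gap begins at $1$ or ends at $7$. We compare Lemma~\ref{lem:gap} with \eqref{eq:heights}. The intervals $[1,7]$ and $[2,7]$ are not gaps, because $h_3=h_7$. At a prime of a gap $[1,5]$ or $[1,6]$ we would have $\varepsilon=h_3-h_1>0$, hence $h_5>h_3$ and $h_6>h_2$, which is impossible. So the gap is $[1,4]$, $[4,7]$ or $[3,7]$.

A walk spelling $[1,3]$ has no left extension. If the gap is $[1,4]$ or $[4,7]$, then at most one right extension is nonempty, and its index is divisible by $p$. Hence $[1,3]$ is complete.

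Let the gap be $[3,7]$, with prime $\ell$. Then $h_4>h_3$ at $\ell$, so $\ell\ne p$ by \eqref{eq:at-p}. By Lemma~\ref{lem:cover}(1), the interval $[1,3]$ is complete if $p$ is odd, and $[4,6]$ is complete if $\ell$ is odd.
\end{proof}

\begin{proposition}
\label{prop:56}
If $a$ and $b$ are class transpositions in configuration \textup{(III)}, then $\ord(ab)\ne56$.
\end{proposition}

\begin{proof}
Suppose that $\ord(ab)=56$. Then $W$ has no gap, and no interval with two, four or five letters is complete. The progressions $K_3$ and $K_7$ meet and have the same difference, so they coincide. Hence $[1,6]$ is not complete, and $[2,7]$ must be. It follows that $K[2,3]\not\subseteq K_1$. In particular $K_1\ne K_3$, and so $\lambda\ne1$. Put $e=\gcd(m_B,m_C)$, so that $\gcd(\omega_2,\omega_3)=e$ and $\gcd(\omega_5,\omega_6)=\lambda e$.

\smallskip
\emph{Step 1: the prime $2$.} As $[2,3]$ is not complete, $K[2,3]$ is covered by $K[1,3]$ and the two right extensions. All three are proper subprogressions. The right extensions are disjoint, and each meets $K[1,3]$, because $[1,4]$ and $[4,7]$ are nonempty. By Lemma~\ref{lem:cover}(2), both right extensions have index $2$. Thus $p=2$, and \eqref{eq:index} gives
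\begin{equation}
\label{eq:index-two}
\frac{e}{\gcd(e,\lambda m_D)}=\frac{e}{\gcd(e,m_D)}=2 .
\end{equation}
At $2$ we have $\nu_2(e)=\gamma$, so $\delta+\varepsilon=\delta=\gamma-1$. With \eqref{eq:coprime}, this yields
\begin{equation}
\label{eq:at-two}
\delta=0,\qquad\gamma=1,\qquad\alpha=\beta\ge2\qquad\text{at the prime }2.
\end{equation}
At every odd prime $\ell$, equation \eqref{eq:index-two} says that $\delta\ge\nu_\ell(e)$ and $h_4\ge\nu_\ell(e)$.

\smallskip
\emph{Step 2: $\lambda$ is an integer.} Neither $[1,4]$ nor $[1,5]$ is complete, so $K[1,4]=K[1,6]$. By \eqref{eq:index}, $\gcd(\omega_1,\dots,\omega_4)$ divides $\lambda e$. Suppose that $\varepsilon<0$ at a prime $\ell$, which is odd by \eqref{eq:at-two}. Then $h_1>h_3$, so $\min\{h_1,\dots,h_4\}=\nu_\ell(e)>\nu_\ell(\lambda e)$, a contradiction. Thus $\lambda$ is an odd integer, $\lambda\ge3$, and $m_A\mid m_B$.

An odd prime dividing $m_A$ and $m_C$ would divide $m_B$, hence $e$, hence $m_D$. This contradicts \eqref{eq:coprime}. Therefore, by \eqref{eq:at-two},
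\begin{equation}
\label{eq:gcd-two}
\gcd(m_A/2,\,m_C)=2 .
\end{equation}

\smallskip
\emph{Step 3: an upper bound for $|\kappa|$.} Let $\ell$ be a prime divisor of $\lambda$. If $\gamma<\beta$, then $\delta\ge\nu_\ell(e)=\gamma$, and \eqref{eq:heights} shows that $h_2<\min\{h_3,\dots,h_7\}$. The interval $[3,7]$ would then be complete. Hence $\gamma\ge\beta$, and $\delta\ge\nu_\ell(e)=\beta$. As $\beta\ge\varepsilon$, it follows that $\lambda$ divides $m_C$ and $m_D$.

At $q$ we have $\gamma,\delta>\beta\ge\varepsilon$, so in fact $q\lambda$ divides $m_C$ and $m_D$. Since $q\ne p=2$, both moduli are at least $3\lambda$. Lemma~\ref{lem:commutator} and the inequality $m_A\ge4$ give
\[
|\kappa|<1-\frac1{\lambda m_A}-\Bigl(1-\frac1{m_A}\Bigr)\Bigl(1-\frac1{3\lambda}\Bigr)
=\frac1{3\lambda}+\frac1{m_A}\Bigl(1-\frac4{3\lambda}\Bigr)\le\frac14 .
\]

\smallskip
\emph{Step 4: a lower bound for $|\kappa|$.} By Step~1, the terms of the progression $g(B\cap C)$ lie alternately in $A$ and in $B$. Take consecutive terms $z\in A$, $z+t\in B$ and $z+2t\in A$. As $m_A\mid m_B$, we obtain
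\[
2(r_B-r_A)\equiv2t\equiv0\pmod{m_A}.
\]

Let $x_0,\dots,x_7$ spell $W$. Then $x_2\in B\cap C$, $x_6\in A\cap C$ and $x_6=f^{-1}g^{-1}fg(x_2)$. The nonzero integer $x_6-x_2=\pm m_Am_C\kappa$ is divisible by $m_C$. It is congruent to $r_A-r_B$ modulo $m_A$, so it is also divisible by $m_A/2$. By \eqref{eq:gcd-two}, it is a multiple of $m_Am_C/4$. Hence $|\kappa|\ge1/4$, contrary to Step~3.
\end{proof}

\section{The order five}
\label{sec:five}

\begin{proposition}
\label{prop:five}
The order of $ab$ is not $5$.
\end{proposition}

\begin{proof}
Suppose that it is. By Corollary~\ref{cor:840}, every component is a digon or a path with four edges, and there is at least one such path. No edge is a component by itself, so the four sets $U_{XY}$ cover $\Z$, and so do the four sets $V_{XY}$.

By Lemma~\ref{lem:digon}, the two inner edges of a path are not both diagonal. Its three vertices of valency $2$ therefore have three different types. So at most one of the four intersections is empty, and $p\ne q$.

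\smallskip
\emph{Case 1: one intersection is empty.} We may assume that it is $A\cap D$. The relabelling $(A,B,C,D)\mapsto(D,C,B,A)$ preserves this condition, so we may also assume that $q$ is odd. Each of $U_{BC}$ and $U_{BD}$ lies in one class modulo $q$. Since there is an inner $a$-edge, $U_{AC}$ meets one of them.

Choose a class $Z$ modulo $q$ that misses both $U_{BC}$ and $U_{BD}$. Then $Z\subseteq U_{AC}$, so the modulus of $U_{AC}$ divides $q$. As $U_{AC}\ne Z$, we get $U_{AC}=\Z$. In particular, $U_{AC}$ meets $U_{BD}$, and the type $a_+$ occurs.

For $u\in Z$, the edge $a[u]$ is an end edge of a path. The next edge is an inner $b$-edge with an end of type $AC$. Since $A\cap D=\varnothing$, its type is $b_+$. This contradicts Lemma~\ref{lem:digon}.

\smallskip
\emph{Case 2: all four intersections are nonempty.} We may again assume that $q$ is odd. Take the inner $a$-edge of some path. Let $Q_1,Q_2$ be the types of its ends, and let $P_1,P_2$ be the other two vertex types. Each $U_{XY}$ lies in one class modulo $q$, and $U_{Q_1}$ meets $U_{Q_2}$. As the four sets cover $\Z$, we have $q=3$, and $U_{P_1}$, $U_{P_2}$ are the two full classes modulo $3$ that miss $U_{Q_1}\cup U_{Q_2}$. Each $V_{XY}$ lies in one class modulo $p$, and these four sets also cover $\Z$. Hence $p=2$.

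All inner $a$-edges now have the same type. Their parameters form the class $U_{Q_1}\cap U_{Q_2}$, whose modulus we denote by $3N$. By Lemma~\ref{lem:digon}, none of them lies in a digon.

The $a$-edge at a vertex of type $P_i$ is not inner. It is therefore the first edge of a path $e_1e_2e_3e_4$, in which $e_2$ leads from type $P_i$ to type $Q_1$ or $Q_2$. By Lemma~\ref{lem:two-types}, there is exactly one such type of $b$-edge for each $i$, and there are no other types of $b$-edges. Consequently every path, read starting with an $a$-edge, spells one of two words $w_1,w_2$, where $w_i$ corresponds to $P_i$.

Over the walks spelling $w_i$, the parameter of $e_1$ runs through $U_{P_i}$, which has modulus $3$. The parameter of $e_3$ then runs through a class of modulus $3\omega_3/\omega_1$, where the weights are those of $w_i$. These two classes partition $U_{Q_1}\cap U_{Q_2}$, so both have modulus $6N$. Thus, if the edge $e_2$ of $w_i$ leads from type $XY$ to type $TY'$, formula \eqref{eq:weights} gives
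\begin{equation}
\label{eq:ratio}
\frac{m_X\,m_{Y'}}{m_T\,m_Y}=\frac{\omega_3}{\omega_1}=2N .
\end{equation}

Suppose first that the inner $a$-edges are diagonal, say of type $a_+$. Then $e_2$ leads from $AD$ to $AC$ in one word and from $BC$ to $BD$ in the other. By \eqref{eq:ratio}, both $m_C/m_D$ and $m_D/m_C$ equal $2N$, which is absurd.

So we may assume that their type is $a_C$, and that $P_1=AD$ and $P_2=BD$. We claim that $m_A\ne m_B$. Otherwise $f$ is the translation by some integer $t$, and $m_C\mid t$ because $a_C$ occurs. For $u\in U_{AD}$ and $u'\in U_{BD}$, the modulus $m_D$ divides $B(u')-A(u)=m_A(u'-u)+t$. By Lemma~\ref{lem:pq}, both $\nu_3(m_C)$ and $\nu_3(m_D)$ exceed $\nu_3(m_A)$. Hence $u\equiv u'\pmod 3$, which is false. This proves the claim.

Let the edge $e_2$ of $w_i$ end at type $T_iC$. By \eqref{eq:ratio}, $m_A/m_{T_1}=m_B/m_{T_2}$. Since $m_A\ne m_B$, this forces $T_1=A$ and $T_2=B$. Thus $m_C/m_D=2N$, and both $b_A$ and $b_B$ occur. Choose $x\in A$ and $y\in B$ with $g(x)\in A$ and $g(y)\in B$. As $p=2$, Lemma~\ref{lem:separation} gives $\nu_2(g(x)-g(y))=\nu_2(x-y)$. But the slope of $g$ is $1/(2N)$, a contradiction.
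\end{proof}

\section{The main theorem and the examples}
\label{sec:main}

\begin{theorem}
\label{thm:main}
A positive integer $n$ is the order of a product of two class transpositions if and only if
\[
n\mid840\qquad\text{and}\qquad n\notin\{5,7,14,21,35,56,70,105,210\},
\]
that is, if and only if $n\in\Omega$. It is the order of a product of two generalized class transpositions if and only if $n\in\Omega\cup\{14,56\}$.
\end{theorem}

\begin{proof}
Let $n=\ord(ab)$ be finite. Then $n\mid840$ by Corollary~\ref{cor:840}, and $n\ne5$ by Proposition~\ref{prop:five}. If $7\mid n$, then $n$ is $14$, $42$ or a multiple of $28$, by Proposition~\ref{prop:periodic-case} and Lemma~\ref{lem:III}. This excludes $7$, $21$, $35$, $70$, $105$ and $210$. For class transpositions, Proposition~\ref{prop:periodic-case}, Lemma~\ref{lem:III} and Proposition~\ref{prop:56} also exclude $14$ and $56$.

Conversely, the orders $1,2,3,4,6,12$ are realized by class transpositions in \cite{B}. All remaining orders are realized in Table~\ref{tab:examples}, which is verified in Examples~\ref{ex:first} and~\ref{ex:second} below.
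\end{proof}

In Table~\ref{tab:examples}, an entry $u_0(i),v_0(j)$ in the column $XY$ means that $X(u)=Y(v)$ exactly when $(u,v)=(u_0+ik,\,v_0+jk)$ for some $k\in\Z$. So the entry lists $U_{XY}$ and $V_{XY}$ and shows which edges meet. The four entries of a row determine the graph $G$. The last column gives the lengths greater than $1$ of the cycles of $ab$. The two starred rows involve a generalized class transposition, and all other rows consist of class transpositions. The pair of order $840$ is the one found in \cite{I}.

\begin{table}[ht]
\centering
\scriptsize
\renewcommand{\arraystretch}{1.3}
\setlength{\arraycolsep}{3pt}
$\begin{array}{r|l|l|l|l|l|l|l}
n&A,B&C,D&AC&BC&AD&BD&\text{lengths}\\ \hline
10&3(10),0(2)&0(3),2(15)&0(3),1(10)&0(3),0(2)&\varnothing&1(15),0(2)&2,5\\
14^*&0(3),5(18)&0(5),39(20)&0(5),0(3)&0(5),1(18)&13(20),0(3)&3(10),1(9)&2,7\\
15&0(2),1(4)&2(3),0(3)&1(3),0(2)&1(3),1(4)&0(3),0(2)&2(3),3(4)&3,5\\
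20&0(4),2(8)&4(6),0(3)&1(3),0(2)&1(3),1(4)&0(3),0(4)&2(3),6(8)&2,4,5\\
28&14(20),26(80)&0(3),10(72)&2(3),18(20)&2(3),62(80)&7(18),2(5)&7(9),8(10)&2,4,7\\
30&0(2),1(4)&2(3),1(3)&1(3),0(2)&1(3),1(4)&2(3),1(2)&0(3),0(4)&3,5,6\\
42&0(2),3(14)&1(3),3(21)&2(3),1(2)&2(3),10(14)&12(21),1(2)&0(3),0(2)&2,3,7\\
60&0(3),2(6)&8(10),0(10)&6(10),1(3)&1(5),0(3)&0(10),0(3)&3(5),2(3)&2,3,4,5\\
140&14(42),4(12)&0(35),24(40)&3(5),4(6)&23(35),8(12)&5(20),5(21)&5(10),1(3)&2,4,5,7\\ \hline
8&6(28),0(4)&0(6),2(3)&0(3),1(14)&0(3),0(2)&2(3),20(28)&2(3),2(4)&2,4,8\\
24&6(28),0(4)&6(42),1(3)&0(3),0(2)&12(21),1(2)&1(3),11(28)&1(3),1(4)&2,3,4,8\\
40&6(28),0(4)&0(6),20(21)&0(3),1(14)&0(3),0(2)&2(3),2(4)&5(21),0(4)&2,5,8\\
56^*&6(28),0(4)&6(42),-22(21)&0(3),0(2)&12(21),1(2)&2(3),4(4)&5(21),2(4)&2,4,7,8\\
84&6(28),0(4)&6(42),2(3)&0(3),0(2)&12(21),1(2)&2(3),20(28)&2(3),2(4)&2,3,4,6,7\\
120&6(28),0(4)&6(42),13(21)&0(3),0(2)&12(21),1(2)&1(3),1(4)&19(21),3(4)&2,3,5,8\\
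168&33(44),15(20)&25(30),0(15)&8(15),12(22)&2(3),1(2)&3(15),11(44)&0(3),1(4)&2,3,4,7,8\\
280&33(44),15(20)&25(30),0(165)&8(15),12(22)&2(3),1(2)&3(15),1(4)&24(33),3(4)&2,4,5,7,8\\
420&6(28),0(4)&6(42),20(21)&0(3),0(2)&12(21),1(2)&2(3),2(4)&5(21),0(4)&2,4,5,6,7\\
840&0(40),18(28)&4(42),5(15)&19(21),18(20)&1(3),1(2)&2(3),5(8)&14(15),27(28)&2,3,4,5,7,8
\end{array}$
\medskip
\caption{Pairs $a=\tau_{A,B}$, $b=\tau_{C,D}$ with $\ord(ab)=n$.}
\label{tab:examples}
\end{table}

A component with one edge exists exactly when the sets $U_{XY}$ or the sets $V_{XY}$ fail to cover $\Z$. This happens in every row except $n=15$ and $n=30$. It remains to list the components with at least two edges.

\begin{example}
\label{ex:first}
For the upper part of Table~\ref{tab:examples}, these components are the following paths, where $k\in\Z$. In each case the list accounts for every vertex of valency $2$.
\begin{itemize}
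\item $n=10$: the paths $b[1+10k]\,a[3k]\,b[2k]\,a[1+15k]$.

\item $n=14$: the paths $a[3+20k]\,b[1+18k]\,a[5k]\,b[3k]\,a[13+20k]\,b[10+18k]$.

\item $n=15$: the paths $a[3k]\,b[2k]\,a[1+3k]\,b[1+4k]$ and $a[2+3k]\,b[3+4k]$.

\item $n=20$: the paths $b[1+4k]\,a[1+3k]\,b[2k]$, followed by one more edge if $k\notin1(4)$.

\item $n=28$: the paths
\[
a[16+18k]\,b[18+20k]\,a[2+3k]\,b[62+80k]\,a[223+288k]\,b[248+320k],
\]
and the paths $b[2+5k]\,a[7+18k]\,b[8+20k]$ with $k\notin12(16)$.

\item $n=30$: the paths $a[2+6k]\,b[1+4k]\,a[1+3k]\,b[2k]$, followed by one more edge if $k$ is even, and the paths $a[5+6k]\,b[3+4k]$.

\item $n=42$: the paths
\[
a[15+21k]\,b[10+14k]\,a[2+3k]\,b[1+2k]\,a[12+21k]\,b[8+14k],
\]
and the paths $a[3k]\,b[2k]$ with $k\notin4(7)\cup5(7)$.

\item $n=60$: the paths $a[10k]\,b[3k]\,a[1+5k]$, followed by one more edge if $k$ is odd, and the paths $a[3+5k]\,b[2+3k]$.

\item $n=140$: put
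\[
L_k=a[15+20k]\,b[4+6k]\,a[3+5k],\qquad M_k=b[5+21k]\,a[5+20k]\,b[1+6k].
\]
The path $L_{4+7k}$ is followed by the edge $b[8+12k]$. For $k=5+7j$, this is the first edge of $M_{3+4j}$. There are no other continuations, so the components have three, four or six edges.
\end{itemize}
\end{example}

\begin{example}
\label{ex:second}
The rows in the lower part of Table~\ref{tab:examples} share a common structure. The set $V_{AD}\cup V_{BD}$ lies in a class $S$ modulo $2$, and $S$ equals $V_{AC}$ or $V_{BC}$. Moreover, $U_{AC}\cup U_{BC}$ is disjoint from $U_{AD}\cup U_{BD}$. For $v\in S$, the component of $b[v]$ therefore continues beyond the vertex $C(v)$ for $t(v)\in\{1,2\}$ edges and then stops. At the vertex $D(v)$ there are three possibilities.
\begin{enumerate}
\item There is no $a$-edge. The corresponding cycle has length $t(v)+2$.
\item There is an $a$-edge, and it is not inner. The cycle has length $t(v)+3$.
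\item An $a$-edge joins $D(v)$ to $D(v')$, where $v'\in S$. The cycle has length $t(v)+t(v')+4$.
\end{enumerate}
From Table~\ref{tab:examples} we read off the values of $v$ belonging to each possibility:
\[
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{array}{r|c|c|c|c|c}
n&S&t(v)=2&(1)&(2)&(3)\colon\ (v,v')\\ \hline
8&0(2)&\text{always}&0(4)\setminus20(28)&\varnothing&(20+28k,\,2+4k)\\
24&1(2)&\text{always}&3(4)\setminus11(28)&\varnothing&(11+28k,\,1+4k)\\
40&0(2)&\text{always}&\varnothing&2(4)\setminus6(28)&(6+28k,\,4k)\\
56&0(2)&v\in1(7)&\varnothing&0(4)\setminus8(28)&(8+28k,\,2+4k)\\
84&0(2)&v\in1(7)&0(4)\setminus20(28)&\varnothing&(20+28k,\,2+4k)\\
120&1(2)&\text{always}&\varnothing&1(4)\setminus25(28)&(25+28k,\,3+4k)\\
168&1(2)&v\in0(5)&3(4)\setminus11(44)&1(4)\setminus5(20)&(11+44k,\,5+20k)\\
280&1(2)&v\in0(5)&\varnothing&S\setminus(33(44)\cup15(20))&(33+44k,\,15+20k)\\
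420&0(2)&v\in1(7)&\varnothing&2(4)\setminus6(28)&(6+28k,\,4k)\\
840&1(2)&v\in6(7)&S\setminus(5(8)\cup27(28))&5(8)\setminus37(40)&(37+40k,\,27+28k)
\end{array}
\]
The only other components with at least two edges occur for $n=24$ and $n=120$. They are the paths $a[3k]\,b[2k]$ with $k\notin4(7)$, which give cycles of length $3$. This yields the last column of Table~\ref{tab:examples}.

For instance, let $n=280$. Possibility (1) does not arise, and possibility (2) gives the lengths $4$ and $5$. In possibility (3) we always have $t(v')=2$, while $t(v)$ takes both values. This gives the lengths $7$ and $8$, so the order is $\lcm(2,4,5,7,8)=280$.
\end{example}

Theorem~\ref{thm:main} determines the least common multiples of the cycle lengths. We do not classify the sets of lengths themselves.

\begin{question}
Which subsets of $\{1,\dots,8\}$ occur as the set of cycle lengths of a product of two class transpositions?
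\end{question}

\end{document}
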